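\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FIop}{\mathbf{FI^{op}}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the image closure theorem]{A short proof of the
image closure theorem for symmetric wide-matrix varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $\Sym(\NN)$-equivariant morphism from $k\times\NN$-matrices to
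$\NN\times\cdots\times\NN$-tensors. Draisma, Eggermont, Farooq, and Meier
proved that its image closure is cut out by finitely many orbits of
equations and is topologically Noetherian up to symmetry. We give a short
proof of their theorem, in its general form for $\FI$-algebras over a
Noetherian ring. Both assertions come from one induction, in which a
determinant is used to trade a generator for generators of smaller width.
The proof needs neither tensor completion nor a reduction to free algebras.
\end{abstract}

\maketitle

\section{Introduction}

Ideals in the coordinate ring of $k\times\NN$-matrices that are stable
under column permutations satisfy the ascending chain condition. This was
found by Cohen \cite{Coh67,Coh87}, and again by Aschenbrenner, Hillar, and
Sullivant \cite{AH07,HS12}. Once the variables carry two or more permuted
indices, the chain condition fails even for radical ideals. Draisma,
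Eggermont, Farooq, and Meier \cite{DEFM25} showed that set-theoretic
finiteness nevertheless holds for all varieties of tensors that are
equivariantly parametrised by $k\times\NN$-matrices.

Their proof goes through a completion theorem for partially specified
tensors. Here we replace that route by a direct elimination of generators.

\subsection{Main Theorem}

Fix a commutative Noetherian ring $K$, and write $[n]:=\{1,\ldots,n\}$. An
\emph{$\FI$-algebra} $B$ is a functor from the category $\FI$ of finite
sets and injections to commutative unital $K$-algebras; the zero algebra
is allowed. An \emph{$\FI$-ideal} $J$ is a family of ideals
$J(S)\subseteq B(S)$ compatible with all injections. Kernels, quotients,
radicals, spectra, and closures are formed for each $S$ separately.
Generators and their widths are recalled in Section~\ref{sec:prelim}.

\begin{thm}[Main Theorem, \cite{DEFM25}]\label{thm:main}
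Let $A$ and $B$ be finitely generated $\FI$-algebras over $K$, with $A$
generated in width at most $1$. Let $\phi:B\to A$ be a morphism, with dual
$\phi^*:\Spec A\to\Spec B$. Then the following hold.
\begin{enumerate}
\item Finitely many elements of $B$ define $\overline{\Im(\phi^*)}$ as a
set: some finitely generated $\FI$-ideal $I$ of $B$ satisfies
$\sqrt I=\sqrt{\Ker\phi}$.
\item Every descending chain of reduced closed $\FIop$-subschemes of
$\overline{\Im(\phi^*)}$ stabilises.
\end{enumerate}
\end{thm}

We prove the two parts together, in the following form
(Proposition~\ref{prop:main}): \emph{every} $\FI$-ideal containing
$\Ker\phi$ is finitely generated up to radical. Since this statement allows
arbitrary $B$ and arbitrary ideals, it can serve as its own induction
hypothesis.

\subsection{Relations to existing literature}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
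\cite{DEFM25}. It first reduces to free $A$ and $B$, and places the image
in a product of varieties defined by off-diagonal minors of flattenings.
A double induction then shows that every point of such a variety can be
completed to a tensor of uniformly bounded rank. This yields a second
parametrisation by wide matrices, whose image covers the product, and
Cohen's theorem is applied to its domain.

We keep two ideas from that proof: the kernel contains determinants, and a
vanishing determinant can be solved for an entry whose cofactor is
invertible. For matrices, both occur already in Draisma's treatment of the
$k$-factor model \cite{Dra10}. Our induction, which shifts, localises, and
discards a top generator, follows a pattern from Draisma's work on
polynomial functors \cite{Dra19}; for shifts of $\FI$-structures see
\cite{CEF15,DEF22}. Proving finite generation up to radical by
distinguishing whether a leading coefficient vanishes is familiar from the
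Ritt--Raudenbush basis theorem \cite{Kap57}.

The contribution of this paper is the observation that these ideas can be
applied to the morphism $\phi$ itself. After one generator has been
eliminated, what remains is a smaller instance of the same problem. Hence
free algebras, tensor rank, completion, and the second parametrisation all
drop out. We do not recover the completion theorem of \cite{DEFM25}, and we
do not address the conjecture made there that $\Ker\phi$ is finitely
generated.

\begin{ex}
Let $B(S)=K[y_{ij}\mid i,j\in S,\ i\ne j]$ and $\phi(y_{ij})=u_iv_j$, where
the $u_i$ and $v_j$ are variables. The kernel contains
$y_{12}y_{34}-y_{14}y_{32}$. At a point where this determinant vanishes for
all choices of four distinct indices, either all $y_{ij}$ are zero or,
after relabelling, $y_{12}\neq0$. In the second case
\[ y_{ij}=y_{i2}\,y_{1j}/y_{12}\qquad\text{for distinct }i,j\notin\{1,2\}. \]
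So, once the indices $1,2$ are frozen and $y_{12}$ is inverted, only
coordinates with at most one moving index are needed. The general proof
repeats this step.
\end{ex}

\subsection{Organisation of this paper}

Sections~\ref{sec:prelim} and~\ref{sec:noeth} set up notation and state
Cohen's theorem. Section~\ref{sec:strata} shows that finite generation up
to radical can be checked on strata, and Section~\ref{sec:proof} proves the
Main Theorem. Cohen's theorem, on which \cite{DEFM25} also relies, is the
only result we quote. The optional Appendix~\ref{app} shows that Hilbert's
basis theorem suffices in its place.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generators and width}

An \emph{element} of an $\FI$-algebra $B$ is an element $b\in B(S)$ for a
specified finite set $S$, and we call $|S|$ its \emph{width}. Its
\emph{translates} are the elements $\sigma b:=B(\sigma)(b)$, for injections
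$\sigma:S\to T$. A set $G$ of elements \emph{generates} $B$ if each
$K$-algebra $B(T)$ is generated by translates of elements of $G$. If $G$
can be chosen to consist of elements of width at most $d$, then $B$ is
\emph{generated in width at most $d$}. (In \cite{DEFM25} the width is
minimised over all ways of writing $b$ as a translate, which leads to the
same notion.) We write $\gen F$ for the $\FI$-ideal generated by a set $F$
of elements, so $\gen F(T)$ is the ideal generated by their translates in
$B(T)$.

The $\FI$-algebra $B[t]$ is $T\mapsto B(T)[t]$. It arises from $B$ by
adding one generator $t$ of width $0$.

\subsection{Shifting}

For a finite set $U$, the \emph{shift} $\Sh_UB$ is the $\FI$-algebra
$T\mapsto B(U\sqcup T)$, in which an injection $\sigma$ acts as
$\id_U\sqcup\,\sigma$. For $b\in B(S)$, let $\hat b\in(\Sh_UB)(S)$ be the
translate of $b$ along the inclusion $S\to U\sqcup S$. As an element of
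$\Sh_UB$, it has the same width as $b$.

\begin{lem}\label{lem:shift}
If $G$ generates $B$, then $\Sh_UB$ has a generating set that consists, for
each $b\in G$, of $\hat b$ and finitely many elements of smaller width
than $b$.
\end{lem}

\begin{proof}
Let $b\in G$ lie in $B(S)$, let $\sigma:S\to U\sqcup T$ be an injection,
and put $E:=\sigma^{-1}(T)$. Then
$\sigma=(\id_U\sqcup\,\sigma|_E)\circ\tau$, where $\tau:S\to U\sqcup E$ is
the identity on $E$ and equals $\sigma$ elsewhere. So $\sigma b$ is a
translate, in $\Sh_UB$, of $\tau b\in(\Sh_UB)(E)$. For each $b$ there are
finitely many pairs $(E,\tau)$, and the only one with $E=S$ gives $\hat b$.
\end{proof}

\section{Noetherianity}\label{sec:noeth}

\begin{de}
A set $F$ of elements of an $\FI$-ideal $J\subseteq B$ \emph{defines} $J$
if $J\subseteq\sqrt{\gen F}$, that is, if for all $S$ every prime ideal of
$B(S)$ containing $\gen F(S)$ contains $J(S)$. We call $J$ \emph{radically
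finite} if it is defined by a finite set.
\end{de}

The image of a radically finite $\FI$-ideal under a surjective morphism is
clearly radically finite. Our induction starts from the following form of
Cohen's theorem; see \cite[Theorem 6.15]{NR19} for the $\FI$-version.

\begin{thm}[\cite{Coh67,Coh87,AH07,HS12}]\label{thm:cohen}
If an $\FI$-algebra over $K$ is generated by finitely many elements of
width at most $1$, then all its $\FI$-ideals are finitely generated. In
particular, they are radically finite.
\end{thm}

\section{Reduction to Strata}\label{sec:strata}

Let $J$ be an $\FI$-ideal of $B$, and let $h_n\in B(U_n)$,
$n=0,\ldots,N$, be elements of $B$. For $0\le n<N$, define the $n$-th
\emph{stratum} to be the $\FI$-algebra
\[ Q_n:=\bigl(\Sh_{U_n}(B/\gen{h_{n+1}})\bigr)[1/h_n]. \]
Explicitly, $Q_n(T)$ is obtained from $B(U_n\sqcup T)$ by setting all
translates of $h_{n+1}$ equal to zero and inverting one translate of $h_n$,
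namely the one along the inclusion of $U_n$. We denote that translate by
$h_n$ as well. Let $J_n$ be the $\FI$-ideal of $Q_n$ for which $J_n(T)$ is
generated by the image of $J(U_n\sqcup T)$.

\begin{lem}\label{lem:strata}
Assume that $h_N\in J$, and that $J_0,\ldots,J_{N-1}$ and the image
$J_{-1}$ of $J$ in $B/\gen{h_0}$ are radically finite. Then $J$ is
radically finite.
\end{lem}

\begin{proof}
For $-1\le n<N$, each element of $J_n$ is, up to a unit, the image of an
element of $J$. So there is a finite set $F_n$ of elements of $J$ whose
images define $J_n$. We claim that
$F:=\{h_N\}\cup F_{-1}\cup\cdots\cup F_{N-1}$ defines $J$.

Let $\mathfrak p\subseteq B(S)$ be a prime ideal containing $\gen F(S)$. If
$\mathfrak p$ contains $\gen{h_0}(S)$, then it contains $J(S)$ by the
choice of $F_{-1}$. If not, then, as $\mathfrak p$ does contain
$\gen{h_N}(S)$, there is an $n$ with $0\le n<N$ such that $\mathfrak p$
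contains $\gen{h_{n+1}}(S)$ but misses some translate $\sigma h_n$. Use
$\sigma$ to identify $S$ with $U_n\sqcup T$, where
$T:=S\setminus\sigma(U_n)$. Then $\mathfrak p$ is the preimage of a prime
ideal $\mathfrak q$ of $Q_n(T)$. The translates in $Q_n(T)$ of the images
of $F_n$ come from $\gen{F_n}(S)\subseteq\mathfrak p$, so they lie in
$\mathfrak q$. Hence $\mathfrak q\supseteq J_n(T)$, and therefore
$\mathfrak p\supseteq J(S)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Determinants}

Let $d\ge2$ and $U_n:=[n]\times[d]$. For $i,j\in[n]$, define an injection
$\sigma_{ij}:[d]\to U_n$ by
\[ \sigma_{ij}(c):=(i,c)\ \text{ for }c<d,\qquad \sigma_{ij}(d):=(j,d). \]
For an $\FI$-algebra $B$ and $b\in B([d])$, put
\[ \Delta_n(b):=\det(\sigma_{ij}b)_{i,j\in[n]}\in B(U_n). \]
In particular, $\Delta_0(b)=1\in B(\emptyset)$.

\begin{lem}\label{lem:det}
Let $\phi:B\to A$ be a morphism, with $A$ generated in width at most $1$,
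and let $b\in B([d])$. Then $\Delta_N(b)\in\Ker\phi$ for some $N$.
\end{lem}

\begin{proof}
The images of $A([d-1])$ and $A(\{d\})$ together generate $A([d])$. So
$\phi(b)=\sum_{s=1}^r u_sv_s$, with the $u_s$ in the first image and the
$v_s$ in the second. Now $\sigma_{ij}u_s$ does not depend on $j$, and
$\sigma_{ij}v_s$ does not depend on $i$. Hence the matrix
$(\sigma_{ij}\phi(b))_{i,j\in[N]}$ is the product of an $N\times r$-matrix
and an $r\times N$-matrix. Its determinant $\phi(\Delta_N(b))$ is zero for
$N=r+1$.
\end{proof}

\subsection{Eliminating a generator}

\begin{prop}\label{prop:main}
Let $\phi:B\to A$ be a morphism of $\FI$-algebras, with $B$ finitely
generated and $A$ generated in width at most $1$. Then every $\FI$-ideal
$J\supseteq\Ker\phi$ of $B$ is radically finite.
\end{prop}

\begin{proof}
Choose a finite generating set of $B$. Let $d$ be the largest width in it,
and $m$ the number of generators of width $d$. We use lexicographic
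induction on $(d,m)$, for all $B,A,\phi,J$ at once. The case $d\le1$ is
Theorem~\ref{thm:cohen}.

Let $d\ge2$, let $b\in B([d])$ be a generator of width $d$, and put
$h_n:=\Delta_n(b)$. Then $B/\gen{h_0}=0$, and $h_N\in J$ for some $N$ by
Lemma~\ref{lem:det}. By Lemma~\ref{lem:strata}, it suffices to show that
$J_n\subseteq Q_n$ is radically finite for each $n$ with $0\le n<N$.
Consider the natural surjection
\[ \pi:P:=(\Sh_{U_n}B)[t]\longrightarrow Q_n,\qquad t\mapsto1/h_n. \]
By Lemma~\ref{lem:shift}, $P$ is generated by $\hat b$, by $m-1$ further
elements of width $d$, and by finitely many elements of smaller width,
among them $t$. Let $B'\subseteq P$ be the $\FI$-subalgebra generated by
this list with $\hat b$ left out. Note that $B'(E)=P(E)$ when $|E|<d$,
since $\hat b$ has no translates in $P(E)$.

We claim that $\pi(B')=Q_n$. Identify $U_{n+1}$ with $U_n\sqcup[d]$ via
$(n+1,c)\mapsto c$, so that the matrix $(\sigma_{ij}b)_{i,j\in[n+1]}$ has
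its entries in $P([d])$. The entry at $(n+1,n+1)$ is $\hat b$. Every other
entry comes from $P([d-1])$ (if $j\le n$) or from $P(\{d\})$ (if $i\le n$),
and so lies in $B'([d])$, because $d\geq 2$. Expanding the determinant
gives
\[ h_{n+1}=h_n\hat b+g\qquad\text{with }g\in B'([d]). \]
As $\pi(h_{n+1})=0$, we find $\pi(\hat b)=\pi(-tg)$, which proves the
claim.

Applying $\phi$ to the coefficients of polynomials in $t$ gives a morphism
\[ \phi':B'\longrightarrow(\Sh_{U_n}A)[t], \]
whose target is generated in width at most $1$ by Lemma~\ref{lem:shift}.
An element of $\Ker\phi'$ has all its coefficients in
$\Ker\phi\subseteq J$, so it lies in $J':=B'\cap\pi^{-1}(J_n)$. The
induction hypothesis applies to $\phi'$ and shows that $J'$ is radically
finite. By the claim, $\pi$ restricts to a surjection $B'\to Q_n$ that maps
$J'$ onto $J_n$. Hence $J_n$ is radically finite.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
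For each $S$, the closure of the image of $\Spec A(S)$ in $\Spec B(S)$ is
the zero locus of $(\Ker\phi)(S)$. So (1) is Proposition~\ref{prop:main}
for $J=\Ker\phi$.

A chain as in (2) corresponds to a chain $I_1\subseteq I_2\subseteq\cdots$
of radical $\FI$-ideals containing $\Ker\phi$. By
Proposition~\ref{prop:main}, their union $J$ is defined by a finite set
$F$. This set is contained in some $I_r$, and then
$J\subseteq\sqrt{\gen F}\subseteq I_r$. So the chain is constant from $I_r$
on.
\end{proof}

\appendix

\section{Width One from Hilbert's Basis Theorem}\label{app}

We used only the last sentence of Theorem~\ref{thm:cohen}. It, too, follows
from Lemma~\ref{lem:strata}, with leading coefficients in the role of the
minors. The argument is in the spirit of the Shift Theorem of \cite{DEF22}.

\begin{prop}
If $B$ is generated by finitely many elements of width at most $1$, then
every $\FI$-ideal $J$ of $B$ is radically finite.
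\end{prop}

\begin{proof}
Fix $k$. We consider $\FI$-algebras $B$ equipped with a tuple
$x\in B([1])^k$, such that $R:=B(\emptyset)$ is a finitely generated
$K$-algebra and $B$ is generated by $R$ and the entries of $x$. Order
$\ZZ_{\ge0}^k$ lexicographically, and set
\[ M(B):=\Bigl\{\alpha\in\ZZ_{\ge0}^k\ \Big|\
x^\alpha\in\sum_{\beta<\alpha}Rx^\beta\text{ in }B([1])\Bigr\}. \]
This set is stable under adding elements of $\ZZ_{\ge0}^k$. Such sets
correspond to monomial ideals in $k$ variables, so they satisfy the
ascending chain condition.

Suppose that there is a counterexample $(B,J)$, and choose one for which
$M:=M(B)$ is maximal. Since $R$ is Noetherian, there is an ideal
$\mathfrak a\subseteq R$ that is maximal with the property that the image
of $J$ in $B/\gen{\mathfrak a}$ is not radically finite. Replace $(B,J)$ by
this quotient and this image. The set $M$ cannot shrink, so it is
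unchanged. Now the image of $J$ in $B/\gen c$ is radically finite for every
nonzero $c\in R$.

Pick a nonzero element $f$ of $J$, say $f\in J([N])$, and let $x^{(s)}$
denote the translate of $x$ along $1\mapsto s$. As the lexicographic order
is a well-order, the $x^\alpha$ with $\alpha\notin M$ span $B([1])$ over
$R$. Hence $f=p_N(x^{(1)},\ldots,x^{(N)})$, where $p_N$ is a nonzero
polynomial over $R$ in $N$ blocks of $k$ variables, and each block occurs
only with exponents outside $M$. For $n=N-1,\ldots,0$, regard $p_{n+1}$ as
a polynomial in block $n+1$, with leading exponent $\alpha_n\notin M$ and
leading coefficient $p_n\ne0$. Put
$h_n:=p_n(x^{(1)},\ldots,x^{(n)})\in B([n])$. Then $h_N=f\in J$, and $h_0$
is a nonzero element of $R$, so $J_{-1}$ is radically finite.

By Lemma~\ref{lem:shift}, each stratum $Q_n$, equipped with the image of
$\hat x$, is again an $\FI$-algebra of the kind considered. The relations
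in $B([1])$ persist in $Q_n([1])$, so $M\subseteq M(Q_n)$. Moreover,
identifying $[n+1]$ with $[n]\sqcup[1]$, we have $h_{n+1}=0$ in
$Q_n([1])$. Dividing this relation by its leading coefficient $h_n$ shows
that $\alpha_n\in M(Q_n)$. Thus $M(Q_n)\supsetneq M$, and $J_n$ is
radically finite by the maximality of $M$. Lemma~\ref{lem:strata} now shows
that $J$ is radically finite, a contradiction.
\end{proof}

\end{document}
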